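\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem*{statement}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Dd}{\mathscr D}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Ee}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\title{Twin-width and merge-width escape low width covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
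\maketitle

\begin{abstract}
Classes with bounded expansion are the classes with low treedepth covers, and
their first-order transductions are the classes with low shrubdepth covers. Low
rankwidth covers were proposed as a way to carry these decomposition theorems
beyond stability. We show that neither rankwidth nor any other width measure
yields such a theorem for bounded merge-width, the dense counterpart of bounded
expansion.
1)~The graphs of twin-width at most $11$ are not a transduction of a class with
low rankwidth covers. They cannot be reached from bounded rankwidth even by
iterating covers and transductions.
2)~For every countable family of monadically dependent classes, some class with
bounded merge-width cannot be reached from the family in this way. In
particular, such a class need not be a transduction of a class with low
twin-width covers.
3)~Both results rest on a Ramsey theorem inside bounded twin-width: whatever the
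number of colors on the edges, $14$ of them suffice to link two large sets of
terminals across an arbitrarily long distance.
\end{abstract}

\section{Introduction}

A \emph{depth-$p$ cover} of a graph $G$ is a family of vertex sets such that any
$p$ vertices lie together in one of the sets. For a width measure $\mathrm W$, a
class has \emph{low $\mathrm W$ covers} if, for each $p$, its graphs have
depth-$p$ covers by boundedly many sets, each inducing a subgraph of bounded
width. Such covers reduce questions about a rich class to questions about very
simple graphs. Their role in sparsity theory comes from a theorem of
Ne\v set\v ril and Ossona de Mendez~\cite{NO} and from its dense version, due to
Gajarsk\'y et al.~\cite{SBE}.

\begin{statement}
Let $\Cc$ be a class of graphs.
\begin{enumerate}[nosep]
\item $\Cc$ has bounded expansion if and only if it has low treedepth covers.
\item $\Cc$ is a first-order transduction of a class with bounded expansion if
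and only if it has low shrubdepth covers.
\end{enumerate}
\end{statement}

All these classes are stable, that is, they do not define long linear orders.
Kwon, Pilipczuk and Siebertz~\cite{KPS} introduced low rankwidth covers, which
also exist in many unstable classes. Ne\v set\v ril, Ossona de Mendez,
Rabinovich and Siebertz~\cite{NORS} proposed to study order through such covers,
and raised the question of how covers interact with transductions. Their work
was continued in~\cite{RMS}, where stable classes with low rankwidth covers were
shown to have low shrubdepth covers. Braunfeld et al.~\cite{BNOS} treated covers
as an operator on class properties, and proved that it preserves stability and
dependence of hereditary classes.

Meanwhile, the unstable side of the theory has been built by other means.
Twin-width~\cite{tww1} generalizes rankwidth. Merge-width, introduced by Dreier
and Toru\'nczyk~\cite{DT}, generalizes both bounded twin-width and bounded
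expansion. Bounded merge-width is preserved by transductions, and for classes
excluding a biclique it is the same as bounded expansion~\cite{DT}. For
monadically stable classes it is the same as having low shrubdepth
covers~\cite{BG,DGP}. Its relaxation to width $n^{o(1)}$ characterizes the
hereditary monadically dependent classes~\cite{DMPT}, which led to the
fixed-parameter tractability of first-order model checking on these
classes~\cite{DMT}. Several equivalent definitions of merge-width are
known~\cite{variants}. It is natural to ask for one that extends the theorem
above.

A first obstacle can be read off from~\cite[Section~5]{NORS}: every
$n$-coloring of the vertices of the $n$th lexicographic power of a graph $F$
contains a monochromatic copy of $F$. So covers alone do not simplify a class
that is closed under lexicographic products. But this obstacle disappears after
a change of encoding. For instance, the lexicographic powers of subcubic graphs
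are a transduction of a class with low rankwidth covers
(Example~\ref{ex:lex}). The real question is therefore the following.
\begin{quote}\itshape
Is every class with bounded twin-width, or with bounded merge-width, a
transduction of a class with low rankwidth covers? If not, does some other width
measure work?
\end{quote}

\subsection*{Our results}

We show that the answer is negative, even if covers and transductions may be
alternated freely.

\begin{definition}\label{def:gen}
Let $\Bb$ be a family of graph classes. We denote by $\langle\Bb\rangle$ the
smallest family that includes $\Bb$ and has the following two properties.
\begin{enumerate}[nosep]
\item It contains every first-order transduction of each of its members.
\item It contains a class $\Cc$ whenever, for every $p$, there are an integer
$M$ and a member $\Cc_p$ such that each graph in $\Cc$ has a depth-$p$ cover by
at most $M$ sets inducing graphs in $\Cc_p$.
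\end{enumerate}
The classes in $\langle\Bb\rangle$ are said to be \emph{generated} by $\Bb$.
\end{definition}

The classes with bounded rankwidth generate all transductions of classes with
bounded expansion, the unit interval graphs~\cite{KPS}, and the lexicographic
powers of subcubic graphs. Many of these classes have unbounded twin-width.
Nevertheless we have the following.

\begin{theorem}\label{thm:tww}
The class of graphs with twin-width at most $11$ is not generated by the classes
with bounded rankwidth. In particular, it is not a first-order transduction of a
class with low rankwidth covers.
\end{theorem}

One could try to repair this by allowing more complex pieces, for instance of
bounded twin-width. The second theorem excludes every repair of this kind.

\begin{theorem}\label{thm:mw}
For every countable family $\Bb$ of monadically dependent classes there is a
class with bounded merge-width that is not generated by $\Bb$. In particular,
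some class with bounded merge-width is not a first-order transduction of a class
with low twin-width covers.
\end{theorem}

\begin{corollary}\label{cor:nogo}
There is no integer-valued graph parameter $\mathrm W$ such that the classes
with bounded merge-width are exactly the first-order transductions of the
classes with low $\mathrm W$ covers.
\end{corollary}

Stability is essential here: the monadically stable classes with bounded
merge-width are generated by the classes with bounded rankwidth in a single
step.

The graphs that we use, which we call \emph{towers}, are simple to describe.
Each is the comparability graph of a rooted forest together with disjoint copies
of one tree on nine vertices. The proof has three parts. In
Section~\ref{sec:towers} we construct towers and bound their width. In
Section~\ref{sec:ramsey} we prove that every edge coloring of a deep tower has
$14$ colors that link two large sets of terminals pairwise. The linking walks
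may be very long, which keeps the twin-width bounded, but the number of colors
on them does not grow with their length. In Section~\ref{sec:atlas} we introduce
an invariant of classes that survives both covers and transductions, and we show
that towers violate it.

The repeated gluing of copies in our construction is in the spirit of the
amalgamation method of Ne\v set\v ril and R\"odl~\cite{NR}. The Ramsey argument
uses minimal idempotent ultrafilters, as in~\cite{BBH,HS}. The invariant builds
on the flip metrics of~\cite{flipper} and on the tools developed for them by
Bonnet et al.~\cite{sep}.

\section{Preliminaries}

\noindent\textbf{Graphs and transductions.}
Graphs are simple, and finite unless stated otherwise. A \emph{transduction}
$\mathsf T$ acts on a graph $G$ in three steps. It forms a fixed number of
disjoint copies of $G$ and links the copies of each vertex. It then adds a fixed
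number of arbitrary unary predicates. Finally it defines a vertex set and an
edge set by fixed first-order formulas. A class $\Cc$ is a \emph{transduction
of} $\Dd$ if $\Cc\subseteq\mathsf T(\Dd)$ for some $\mathsf T$. A class is
\emph{monadically dependent} if the class of all graphs is not a transduction of
it.

\smallskip\noindent\textbf{Rankwidth, twin-width and merge-width.}
A graph has \emph{rankwidth} at most $w$ if its vertices are the leaves of a
subcubic tree in which every edge defines a cut whose adjacency matrix has rank
at most $w$ over $\mathbb F_2$.

Two disjoint vertex sets are \emph{homogeneous} if they are joined by all
possible edges or by none. A graph has \emph{twin-width} at most $d$ if one can
pass from the partition into singletons to the partition with one part, merging
two parts at a time, so that each part is at all times inhomogeneous to at most
$d$ others.

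A \emph{merge sequence} of $G=(V,E)$ is a sequence
$(\Pp_1,R_1),\dots,(\Pp_n,R_n)$, where the $\Pp_i$ are coarser and coarser
partitions leading from singletons to $\{V\}$, and
$R_1\subseteq\dots\subseteq R_n\subseteq\binom V2$. For all parts
$X,Y\in\Pp_i$, possibly equal, the pairs between $X$ and $Y$ that are not in
$R_i$ must be all edges or all non-edges. The \emph{radius-$r$ width} of the
sequence is the largest number of parts of $\Pp_i$ met by a ball of radius $r$
in $(V,R_{i+1})$, over all $i<n$. A class has \emph{bounded merge-width} if, for
each $r$, its graphs have merge sequences of bounded radius-$r$ width. Bounded
rankwidth implies bounded twin-width, which implies bounded merge-width, which
implies monadic dependence~\cite{tww1,DT}.

\smallskip\noindent\textbf{Covers and transductions.}
The following example shows that the transductions in Definition~\ref{def:gen}
are not redundant.

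\begin{example}\label{ex:lex}
Let $F$ be a subcubic graph and $n\ge1$. The graph $X(F,n)$ has as vertices the
nonempty words over $V(F)$ of length at most $n$, and a \emph{leaf} $w\#$ for
each word $w$ of length $n$. Each vertex is adjacent to its proper prefixes. In
addition there is a \emph{sibling edge} between $wx$ and $wy$ whenever
$xy\in E(F)$.

Given $p$, color $F$ with boundedly many colors so that distinct vertices at
distance at most $p$ have different colors. Give each word the color of its last
letter, and give the leaves a new color. Any $p$ colors induce components with
at most $p$ vertices in $F$. So in $X(F,n)$ they induce a graph obtained by
repeated substitution from graphs with at most $2p$ vertices, and such graphs
have bounded rankwidth~\cite[Section~5]{NORS}. Hence the graphs $X(F,n)$ have
low rankwidth covers.

An edge between non-leaves is a sibling edge exactly if no leaf is adjacent to
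both of its ends. Joining two leaves whenever they are adjacent to the two ends
of a sibling edge is thus a transduction. It produces the $n$th lexicographic
power of $F$. As subcubic graphs have unbounded twin-width~\cite{tww2}, these
powers have neither low rankwidth covers nor low twin-width covers.
\end{example}

\noindent\textbf{Flips.}
Let $\Pp$ be a partition of $V(G)$. A \emph{$\Pp$-flip} of $G$ is obtained by
complementing the adjacency between $X$ and $Y$, for some pairs of parts
$X,Y\in\Pp$, possibly equal. It is a \emph{$k$-flip} if $|\Pp|\le k$. We need
three known facts about flips. The first is a standard consequence of locality
(compare~\cite{flipwidth}).

\begin{lemma}\label{lem:transfer}
For every transduction $\mathsf T$ there are integers $c,\rho\ge1$ and a
computable function $g$ with the following property. For $H\in\mathsf T(G)$
there is a map $\eta\colon V(H)\to V(G)$, with fibers of size at most $c$, such
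that for every $k$-flip $G'$ of $G$ there is a $g(k)$-flip $H'$ of $H$ with
$\dist_{G'}(\eta(x),\eta(y))\le\rho$ for all $xy\in E(H')$.
\end{lemma}
\begin{proof}
Let $\eta$ send each copy of a vertex to the original. Apply the copying step to
$G'$, and add predicates for the copies, for the parts of the flip, and for the
coloring that produces $H$. In this structure the copied graph $G$ has a
quantifier-free definition. So the edges of $H$ are defined by a formula whose
quantifier rank does not depend on $k$. By Gaifman's theorem~\cite{Gaifman} and
the Feferman--Vaught theorem, there is $\rho$, depending only on this rank, such
that the truth of the formula on two vertices at distance more than $\rho$
depends only on their individual types of some fixed quantifier rank. The number
of these types has a computable bound $g(k)$. Flip those pairs of types for
which distant vertices are adjacent in $H$. The edges that remain join vertices
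at distance at most $\rho$, and $\eta$ does not increase distances.
\end{proof}

The second is the metric conversion lemma of Bonnet et al.~\cite{sep}. We give a
proof, because we need the paths to stay within two parts.

\begin{lemma}\label{lem:convert}
Let $\Pp$ be a partition of $V(G)$ with at most $k$ parts. There is a
$k3^k$-flip $G^*$ of $G$ such that, for every edge $xy$ of $G^*$ with
$x\in X\in\Pp$ and $y\in Y\in\Pp$, and for every $\Pp$-flip $G'$ of $G$, the
distance from $x$ to $y$ in $G'[X\cup Y]$ is at most $6$.
\end{lemma}
\begin{proof}
For each part $X$, one of $G[X]$ and its complement has diameter at most $3$.
Let $G^*[X]$ be the other one.

For distinct parts $X,Y$, let $B$ be the bipartite graph between them and
$\overline B$ its bipartite complement. If the ends of every edge of $B$ are at
distance at most $3$ in $\overline B$, we keep $B$ in $G^*$. Otherwise take an
edge $xy$ for which this fails, with $x\in X$. Put $X_1=N_B(y)$, $Y_1=N_B(x)$,
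$X_0=X\setminus X_1$ and $Y_0=Y\setminus Y_1$. Then $B[X_1\cup Y_1]$ has
diameter at most $3$, and $X_0$ is complete to $Y_0$ in $B$. If $X_0$ or $Y_0$
is empty, every non-isolated vertex of $B$ is within distance $1$ of
$X_1\cup Y_1$. So in all cases $B$ has at most two components that contain an
edge, each of diameter at most $6$. We complement $B$ within each of these
components. The ends of each resulting edge are adjacent in $\overline B$ and at
distance at most $6$ in $B$. Each other part splits $X$ into at most three sets,
which gives the bound.
\end{proof}

The third is the flip-separability theorem~\cite{sep}. It states that for every
monadically dependent class $\Dd$, every $R$ and every $\delta>0$ there is $k$
such that every $D\in\Dd$, with nonnegative vertex weights of total $W$, has a
$k$-flip in which the ball of radius $R$ around any vertex of weight at most
$\delta W$ has weight at most $\delta W$. We use it in the following form.

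\begin{lemma}\label{lem:sep}
Let $\Dd$ be monadically dependent, $R\in\mathbb N$ and $0<\delta<1$. There is
$k$ such that every $D\in\Dd$, with vertex weights in $[0,\delta^2]$ of total at
most $1$, has a $k$-flip in which all balls of radius $R$ have weight at most
$\delta$. If $\Dd$ has bounded rankwidth, then $k$ can be chosen independently
of $R$.
\end{lemma}
\begin{proof}
If the total weight is at most $\delta$ there is nothing to prove. Otherwise
flip-separability applies to every vertex.

Now let $D$ have rankwidth at most $w$, and root the decomposition so that every
node has at most two children. While the remaining tree has weight more than
$\delta$, cut off a minimal rooted subtree of weight more than $\delta/2$. This
deletes at most $2/\delta$ tree edges and leaves components of weight at most
$\delta$. For each deleted edge, classify the vertices of $D$ by their side of
the corresponding cut and by their neighborhood on the other side. This gives at
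most $2^{w+1}$ classes. In the common refinement of these partitions, each part
lies in one component, and parts in different components are homogeneous. So a
flip with at most $2^{2(w+1)/\delta}$ parts removes all edges between different
components.
\end{proof}

\section{Towers}\label{sec:towers}

We first construct a sequence of subcubic trees with three marked leaves. Each
tree consists of two copies of the previous one, glued near a mark. We then
arrange many copies of these trees along a rooted tree.

\subsection{Doubling.}

Let $F$ be a graph and $B\subseteq V(F)$. To \emph{double $F$ at $B$}, take two
copies of $F$ and identify them along $F-B$. The resulting graph $F'$ comes with
a projection $\pi\colon F'\to F$ and two embeddings
$\sigma^0,\sigma^1\colon F\to F'$, called \emph{sheets}. These maps are
homomorphisms, and $\pi\sigma^s=\mathrm{id}$.

In all our doublings, each vertex outside $B$ that has a neighbor in $B$ has
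degree $2$ and exactly one such neighbor. Its degree becomes $3$. At every other
vertex of $F'$, the map $\pi$ is a bijection between neighborhoods. So subcubic
graphs remain subcubic.

We define subcubic trees $F_j$ with three marked leaves $z_j^c$, where
$c\in\mathbb Z/3$. The \emph{center} of $F_j$ is the median of the marks, and
the \emph{leg} of a mark is its path to the center. Let $F_0$ be the subdivided
claw in which the legs of $z_0^0,z_0^1,z_0^2$ have $3,2,0$ internal vertices. It
has nine vertices and eight edges.

Given $F_j$, let $c=j\bmod 3$, and let $y$ be the vertex of degree $2$ on the
leg of $z_j^c$ that is closest to $z_j^c$. Obtain $F_{j+1}$ by doubling $F_j$ at
the component of $F_j-y$ that contains the center. Denote the projection and the
sheets by $\pi_j,\sigma_j^0,\sigma_j^1$, and put
\begin{equation}\label{eq:marks}
z_{j+1}^c=\sigma_j^0(z_j^c)=\sigma_j^1(z_j^c),\qquad
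z_{j+1}^{c+1}=\sigma_j^0(z_j^{c+1}),\qquad
z_{j+1}^{c+2}=\sigma_j^1(z_j^{c+2}).
\end{equation}

\begin{lemma}\label{lem:legs}
The trees $F_j$ are well defined, and the path from $z_j^j$ to $z_j^{j+1}$
contains at least $2j+4$ vertices of degree $2$.
\end{lemma}
\begin{proof}
Suppose that the legs of $z_j^j,z_j^{j+1},z_j^{j+2}$ contain $n_j,n_j',0$
vertices of degree $2$, where $n_j\ge1$. Then $y$ exists, and it becomes the
center of $F_{j+1}$. The legs of $z_{j+1}^{j+1},z_{j+1}^{j+2},z_{j+1}^{j}$
contain $n_j+n_j'-1$, $n_j-1$ and $0$ vertices of degree $2$. Starting from
$(n_0,n_0')=(3,2)$, induction gives $n_j\ge j+3$ and $n_j'\ge\max(2,j+1)$.
\end{proof}

\subsection{Systems.}

Fix $J\ge1$ and write $a=z_J^J$ and $b=z_J^{J+1}$. We extend $F_0,\dots,F_J$ to
a sequence $F_0,\dots,F_L$ in one of two ways. From now on, $F_j$ with $j>J$
refers to this extension.

\smallskip\noindent\textbf{The thin system.}
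Here $L=3J$ and $m=2^J$. Choose distinct vertices $y_1,\dots,y_{2J}$ of degree
$2$ on the path from $a$ to $b$ in $F_J$. Let $B_i$ be the component of
$F_J-y_i$ that contains $a$ if $i\le J$, and the one that contains $b$ if $i>J$.
Obtain $F_{J+i}$ by doubling $F_{J+i-1}$ at the preimage of $B_i$. This step
changes neighborhoods only at the preimages of $y_i$, which no earlier step has
affected. Hence all graphs of the system are subcubic.

A pair $(\alpha,\beta)\in\{0,1\}^J\times\{0,1\}^J$ selects a sheet in each of
the $2J$ steps. Let $\sigma^{\alpha\beta}\colon F_J\to F_L$ be the composition
of these sheets. Two such compositions agree on a vertex $x$ if and only if they
select the same sheet in all steps $i$ with $x\in B_i$. We identify $\{0,1\}^J$
with $[m]$.

\smallskip\noindent\textbf{The wide systems.}
Here $L=J+1$ and $m\ge1$ is arbitrary. Take $m^2$ disjoint copies of $F_J$,
indexed by $(\alpha,\beta)\in[m]^2$. Identify the copies of $a$ with the same
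$\alpha$, and the copies of $b$ with the same $\beta$. The result is $F_{J+1}$.
It has a natural projection $\pi_J$ to $F_J$ and $m^2$ sheets
$\sigma^{\alpha\beta}=\sigma_J^{\alpha\beta}$.

\smallskip
We call either construction a \emph{$(J,m)$-system}. In both cases $F_L$
contains $2m$ distinct vertices $a_1,\dots,a_m,b_1,\dots,b_m$, the
\emph{terminals}, such that
\begin{equation}\label{eq:terminals}
\sigma^{\alpha\beta}(a)=a_\alpha\quad\text{and}\quad
\sigma^{\alpha\beta}(b)=b_\beta\qquad\text{for all }\alpha,\beta\in[m].
\end{equation}

\subsection{The tower of a labeled tree.}

Fix a system. Let $Q$ be the directed multigraph on $\{0,\dots,L\}$ that has,
for each $j<L$, an arc $u_j$ from $j$ to $j+1$, and an arc $v_j^s$ from $j+1$ to
$j$ for each sheet $\sigma_j^s$. Put $f_{u_j}=\pi_j$ and
$f_{v_j^s}=\sigma_j^s$. A directed walk in $Q$ is called a \emph{word}. A word
$w=\nu_1\cdots\nu_n$ from $i$ to $j$ defines a homomorphism
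\[
f_w=f_{\nu_1}\circ\dots\circ f_{\nu_n}\colon F_j\to F_i .
\]
Two words are \emph{equivalent}, written $w\sim w'$, if one arises from the
other by inserting and deleting factors $u_jv_j^s$. Equivalent words define the
same map. Every word from $0$ to $j$ is equivalent to $u_0\cdots u_{j-1}$,
because its first letter of the form $v_i^s$, if there is one, is preceded
by~$u_i$.

A \emph{labeled tree} is a rooted tree $T$ whose edges are labeled by arcs of
$Q$, such that the labels from the root to any node $t$ form a word starting at
$0$. The end of this word is the \emph{level} of $t$. The \emph{tower}
$\Gamma(T)$ has a vertex $(t,x)$ for each node $t$ and each $x\in V(F_j)$, where
$j$ is the level of $t$. We say that this vertex is \emph{at} $t$. If $t'$ is in
the subtree of $t$ and $w$ is the word from $t$ to $t'$, then $(t',x)$
\emph{projects} to $(t,f_w(x))$. There are two kinds of edges.
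\begin{itemize}[nosep]
\item A \emph{vertical} edge joins each vertex $(t',x)$ to its projection at
each strict ancestor of $t'$.
\item A \emph{horizontal} edge joins $(t,x)$ and $(t,y)$ if $t$ has level $0$
and $xy\in E(F_0)$.
\end{itemize}
The ends of an edge are at comparable nodes. The one closer to the root is the
\emph{top} of the edge. As the maps $f_w$ are homomorphisms, we have the
following property.
\begin{enumerate}
\item[(P)] If the top of an edge is in the subtree of a node $t$ of level $j$,
then the projections of its ends at $t$ are equal or adjacent as vertices of
$F_j$.
\end{enumerate}

\subsection{The width of towers.}

In the next two proofs we remove the nodes of a finite labeled tree one by one,
children before parents. For a node $t$ that is still present, the \emph{bag}
$B(t,x)$ consists of the vertices that project to $(t,x)$ and lie in the subtree
of a removed child of $t$. Between two removals, the current partition consists
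of the nonempty bags and of singletons for the vertices at present nodes. Each
such singleton is homogeneous to every part, and bags at different nodes are not
joined by any edge.

\begin{lemma}\label{lem:tww}
Every finite tower over a thin system has twin-width at most $11$.
\end{lemma}
\begin{proof}
To remove a node $t$, first merge $(t,x)$ with $B(t,x)$, for one $x$ after the
other. Inhomogeneous pairs occur only among the parts in the subtree of $t$.
Each of these parts projects to a single vertex at $t$, and at most two project
to the same vertex. The graphs of the system are subcubic, so by (P) each part
is inhomogeneous to at most $4\cdot2-1=7$ others.

If $t$ is the root, nine parts remain and we merge them in any order. Otherwise
let $t'$ be the parent of $t$ and let $\nu$ be the label of $t't$. Merge the
part of $(t,x)$ into $B(t',f_\nu(x))$, again for one $x$ after the other. Now
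inhomogeneous pairs occur only among the parts in the subtree of $t$ and the
bags at $t'$. Each of them projects to a single vertex at $t'$. Since the fibers
of $f_\nu$ have size at most $2$, at most three project to the same vertex. By
(P), each part is inhomogeneous to at most $4\cdot3-1=11$ others.
\end{proof}

\begin{lemma}\label{lem:mw}
For every function $J\mapsto m(J)$, the finite towers over the wide
$(J,m(J))$-systems, $J\ge1$, form a class with bounded merge-width.
\end{lemma}
\begin{proof}
We maintain a growing set of \emph{closed} vertices, and let $R$ be the set of
edges with both ends closed. A vertex that is not closed will always form a
singleton part that is homogeneous to all other parts. This guarantees the
homogeneity condition of a merge sequence.

To remove a node $t$ of level at most $J$, close the vertices at $t$, and then
merge all parts in its subtree into the appropriate bags of its parent. At the
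root, merge everything instead. A node $t$ of level $J+1$ is removed in four
steps.
\begin{enumerate}[nosep]
\item Close the vertices at $t$ that are not terminals.
\item Regroup the closed vertices in the subtree of $t$. A vertex projecting to
$(t,\sigma^{\alpha\beta}(x))$ goes to a part indexed by $(x,\alpha)$ if
$\dist_{F_J}(x,a)\le\dist_{F_J}(x,b)$, and by $(x,\beta)$ otherwise.
\item Close the terminals at $t$.
\item Merge all parts in the subtree of $t$ into the appropriate bags of its
parent.
\end{enumerate}
Step~2 only merges parts, and it leaves the bags of the terminals unchanged.
Each new part projects to one vertex at the parent of $t$. So the vertices that
are not closed remain homogeneous to all parts.

Every step changes only the partition or only $R$. It therefore suffices to
bound, at each moment, the number of current parts met by a ball $Z$ of radius
$r$ in the current graph $(V,R)$. We use (P) and the fact that balls of radius
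$r$ in $F_0,\dots,F_J$ have at most $3^{r+1}$ vertices.

Suppose first that $Z$ lies in the subtree of a removed node whose parent has no
closed vertex. The bag of a vertex of $Z$ is determined by its projection at
either of these two nodes, and one of them has level at most $J$. So $Z$ meets
at most $3^{r+1}$ parts.

Otherwise $Z$ lies in the subtree of the node $t$ that is being removed. If $t$
has level at most $J$, then $Z$ meets at most $2\cdot3^{r+1}$ parts. So let $t$
have level $J+1$. Each vertex of its subtree, other than the terminals at $t$,
belongs to one sheet $(\alpha,\beta)$. For vertices below $t$, this sheet is
given by the first label after $t$. No edge joins different sheets. Thus if $Z$
contains no terminal at $t$, it stays in one sheet and meets at most
$2\cdot3^{r+1}$ parts.

Finally let $Z$ contain a terminal, say $(t,a_\alpha)$, so that step~3 has just
been performed. Then $Z$ is included in the ball of radius $2r$ around this
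terminal. If $\dist_{F_J}(a,b)>4r$, that ball projects to vertices of $F_J$ that
are strictly closer to $a$ than to $b$, and it enters only sheets with first
index $\alpha$. It then meets at most $3^{2r+1}+1$ parts. If
$\dist_{F_J}(a,b)\le4r$, then $J\le2r$ by Lemma~\ref{lem:legs}. The whole
subtree of $t$ has at most $m(J)(|V(F_J)|+2)$ parts, which is then bounded in
terms of $r$.
\end{proof}

\section{Long walks with few colors}\label{sec:ramsey}

For a given system, let $T_\infty$ be the infinite labeled tree whose nodes are
all words starting at $0$, ordered by the prefix relation. Let $T_n$ consist of
the words of length at most $n$. This section proves the following Ramsey
theorem. What matters is that the number $14$ depends neither on the number of
colors nor on $J$.

\begin{theorem}\label{thm:ramsey}
For every $J$ there is $\ell=\ell(J)$ such that for every $(J,m)$-system and
every $K$ there is $n$ with the following property. For each coloring of the
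edges of $\Gamma(T_n)$ with $K$ colors there are a node $t$ of level $L$, a set
$C$ of at most $14$ colors, and walks $W_{\alpha\beta}$ of length at most
$\ell$, for all $\alpha,\beta\in[m]$, such that
\begin{enumerate}[nosep]
\item all vertices of $W_{\alpha\beta}$ are at strict descendants of $t$,
\item all edges of $W_{\alpha\beta}$ have colors in $C$, and
\item the first vertex of $W_{\alpha\beta}$ projects to $(t,a_\alpha)$ and the
last one to $(t,b_\beta)$.
\end{enumerate}
\end{theorem}

We first build the walks from $14$ types of edges, without reference to a
coloring. Then we move them to a place where the color of an edge depends only
on its type.

\subsection{Special walks.}

For $0\le j\le J$, $c\in\mathbb Z/3$ and $\gamma\in\{0,1\}$ we define a word
$\Delta_j(c,\gamma)$ from $j$ to $0$. The word $\Delta_0(c,\gamma)$ is empty,
and
\[
\Delta_{j+1}(c,\gamma)=v_j^s\,\Delta_j(c,\gamma),\qquad\text{where }
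s=\begin{cases}
\gamma&\text{if }c\equiv j,\\
0&\text{if }c\equiv j+1,\\
1&\text{if }c\equiv j+2.
\end{cases}
\]
By \eqref{eq:marks}, the map defined by $\Delta_j(c,\gamma)$ sends $z_0^c$ to
$z_j^c$. For a node $t\in T_\infty$ of level $j\le J$, a \emph{$(c,\gamma)$-end
of $t$} is a vertex $(tw,z_0^c)$ with $w\sim\Delta_j(c,\gamma)$. It projects to
$(t,z_j^c)$.

An edge of $\Gamma(T_\infty)$ is \emph{special} if it is horizontal, or if it
joins a vertex $(t,z_J^c)$, where $t$ has level $J$, to a $(c,\gamma)$-end of
$t$. Its \emph{type} is the corresponding edge of $F_0$ in the first case and
the pair $(c,\gamma)$ in the second; if both values of $\gamma$ qualify, choose
either. There are at most $8+6=14$ types. A walk is \emph{special} if all its
edges are.

\begin{lemma}\label{lem:special}
Let $\ell_0=8$ and $\ell_{j+1}=2\ell_j+6$. Let $t$ be a node of level $j\le J$,
let $c\ne c'$, and let $\gamma,\gamma'\in\{0,1\}$. Then the subtree of $t$
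contains a special walk of length at most $\ell_j$ from a $(c,\gamma)$-end of
$t$ to a $(c',\gamma')$-end of $t$.
\end{lemma}
\begin{proof}
For a node $t$ of level $j$ write $\hat t=t\,u_j\cdots u_{J-1}$. This node has
level $J$, and each $(c,\gamma)$-end of $\hat t$ is a $(c,\gamma)$-end of $t$.

We first show how to change $\gamma$. Suppose that, for some $j$ and some
$(c,\gamma,c',\gamma')$, walks of length at most $\ell'$ exist for all nodes of
level $j$. We claim that walks of length at most $\ell'+2$ then exist for
$(c,1-\gamma,c',\gamma')$. Given $t$, write
$\Delta_J(c,\gamma)=w\,\Delta_j(c,\gamma)$, and take the walk provided for the
node $\hat tw$. The word from $t$ to $\hat tw$ is equivalent to the empty word,
so the last vertex of this walk is a $(c',\gamma')$-end of $t$. Its first vertex
is a $(c,\gamma)$-end of $\hat t$. Two special edges lead from there, through
$(\hat t,z_J^c)$, to a $(c,1-\gamma)$-end of $\hat t$. This proves the claim.

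We now use induction on $j$. For $j=0$, use the horizontal edges at $t$. Let $t$
have level $j+1\le J$, and let $c=j\bmod3$. For $s\in\{0,1\}$ write
$\Delta_J(c,s)=w_s\,\Delta_j(c,s)$ and put $t_s=\hat tw_s$. The word from $t$ to
$t_s$ is equivalent to $v_j^s$. By induction there is a special walk $P_s$ of
length at most $\ell_j$ from a $(c,s)$-end of $t_s$ to a $(c+1+s,0)$-end of
$t_s$. By the definition of $\Delta_{j+1}$, these two vertices are also a
$(c,s)$-end and a $(c+1+s,0)$-end of $t$. So $P_0$ and $P_1$ serve the pairs of
marks $\{c,c+1\}$ and $\{c,c+2\}$.

The first vertex of $P_s$ is moreover a $(c,s)$-end of $\hat t$. Joining $P_0$
and $P_1$ through $(\hat t,z_J^c)$ gives a special walk for the pair
$\{c+1,c+2\}$. For each pair of marks we now have walks of length at most
$2\ell_j+2$, for one choice of $\gamma,\gamma'$ that does not depend on $t$. At
most two applications of the claim give all other choices.
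\end{proof}

\subsection{Making the colors depend on types.}

\begin{lemma}\label{lem:canon}
Let the edges of $\Gamma(T_\infty)$ be colored with finitely many colors, and
let $n\in\mathbb N$. There is a map $\theta\colon T_n\to T_\infty$ with the
following properties.
\begin{enumerate}[nosep]
\item The root is fixed, and for each node $t\nu$ of $T_n$ we have
$\theta(t\nu)=\theta(t)x$ for some word $x\sim\nu$.
\item Under the map $(t,y)\mapsto(\theta(t),y)$, any two special edges of the
same type, whose tops are not the root, go to edges of the same color.
\end{enumerate}
\end{lemma}

By the first property, $\theta$ preserves levels, strict descendants and
projections. So the map in the second property is a homomorphism
$\Gamma(T_n)\to\Gamma(T_\infty)$.

\begin{proof}
We use ultrafilters on the set of words; see~\cite{HS} for background. Let
$\mathbf p$ be concentrated on the words from $i$ to $j$, and $\mathbf q$ on the
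words from $j$ to $k$. Their product is defined by
\[
\lim_{x\to\mathbf{pq}}\kappa(x)
=\lim_{x\to\mathbf p}\ \lim_{x'\to\mathbf q}\kappa(xx')
\]
for all functions $\kappa$ with finitely many values. This product is
associative. We identify words with principal ultrafilters.

Let $M_j$ be the monoid of words that are equivalent to the empty word at $j$.
The ultrafilters on $M_j$ form a compact right topological semigroup
$\beta M_j$. Choose an idempotent $\ee_j$ in its smallest ideal. Then
$\ee_j(\beta M_j)\ee_j$ is a group with identity $\ee_j$
\cite[Chapters~1 and~2]{HS}. The ultrafilter $u_j\ee_{j+1}v_j^s$ is concentrated
on $M_j$, so
$\mathbf g_{j,s}=\ee_ju_j\ee_{j+1}v_j^s\ee_j$ belongs to this group. Put
\[
[u_j]=\ee_j\,u_j\,\ee_{j+1},\qquad
[v_j^s]=\ee_{j+1}\,v_j^s\,\mathbf g_{j,s}^{-1}.
\]
For each arc $\nu$ from $i$ to $j$, the ultrafilter $[\nu]$ is concentrated on
the words equivalent to $\nu$, and $\ee_i[\nu]=[\nu]=[\nu]\ee_j$. Moreover
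$[u_j][v_j^s]=\ee_j$. Define $[\nu_1\cdots\nu_l]=[\nu_1]\cdots[\nu_l]$, and
assign $\ee_j$ to the empty word at $j$. It follows that $[w]$ depends only on
the equivalence class of $w$.

For a node $t$ and a word $w$ starting at the level of $t$, let $\kappa(t,w)$ be
the table of the colors of all edges from a vertex at $t$ to a vertex at $tw$,
indexed by pairs of vertices of the corresponding graphs $F_j$. This function
takes finitely many values. For each node $\nu_1\cdots\nu_l$ of $T_n$ and each
$1\le i\le l$, consider the iterated limit
\begin{equation}\label{eq:limit}
\lim_{x_1\to[\nu_1]}\cdots\lim_{x_l\to[\nu_l]}
\kappa(x_1\cdots x_i,\ x_{i+1}\cdots x_l).
\end{equation}
We define $\theta$ from the root downwards. At the node $\nu_1\cdots\nu_d$, the
words $x_1,\dots,x_{d-1}$ have already been fixed. We choose $x_d\sim\nu_d$ so
that, in every expression~\eqref{eq:limit} that belongs to this node or to one
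of its descendants, substituting $x_d$ for the outermost remaining limit does
not change the value. These are finitely many conditions, and each holds on a
set in $[\nu_d]$. So such a word exists, and we put
$\theta(\nu_1\cdots\nu_d)=x_1\cdots x_d$.

Let $t$ be a node other than the root, and let $tw\in T_n$. By construction, the
table of colors between $\theta(t)$ and $\theta(tw)$ is
$\lim_{x\to[t]}\lim_{x'\to[w]}\kappa(x,x')$ if $w$ is nonempty, and
$\lim_{x\to[t]}\kappa(x,w)$ if $w$ is empty. All nodes of a given level are
equivalent words. Hence the table depends only on the level of $t$, on whether
$w$ is empty, and on the class of $w$. This gives the second property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $\ell=\ell_J$ and $t_0=u_0\cdots u_{L-1}$. For $\alpha,\beta\in[m]$ let
$w_{\alpha\beta}$ be the word from $L$ to $J$ that lists the sheets composing
$\sigma^{\alpha\beta}$. Apply Lemma~\ref{lem:special} to the node
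$t_0w_{\alpha\beta}$ and the marks $a,b$. By \eqref{eq:terminals} we obtain a
special walk, at strict descendants of $t_0$, whose first and last vertices
project to $(t_0,a_\alpha)$ and $(t_0,b_\beta)$. These $m^2$ walks lie in some
finite tower $\Gamma(T_{n'})$.

Given a $K$-coloring of the edges of $\Gamma(T_\infty)$, the images of these
walks under Lemma~\ref{lem:canon} satisfy the three conditions, with
$t=\theta(t_0)$. The conditions involve only finitely many edges, and each
$\Gamma(T_n)$ is finite. By K\H onig's lemma, one value of $n$ works for all
$K$-colorings.
\end{proof}

\section{Covers meet transductions}\label{sec:atlas}

Suppose that a tower is obtained from simple graphs by covers and transductions.
We would like to color each of its edges by the set of those simple graphs that
witness it, and then apply Theorem~\ref{thm:ramsey}. However, a first-order
formula need not keep its meaning in a piece of a cover. We therefore work with
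a weaker relation, namely that two vertices stay close under flips.

\subsection{Atlases.}

A \emph{chart} of a graph $G$ is a graph $D$ together with a partial map $\iota$
from $V(G)$ to $V(D)$. For a partition $\Pp$ of $V(D)$ and $x,y\in V(G)$ put
\[
d_\Pp(x,y)=\max\{\dist_{D'}(\iota(x),\iota(y)):
D'\text{ is a $\Pp$-flip of }D\},
\]
with value $\infty$ if $\iota(x)$ or $\iota(y)$ is undefined. This function
satisfies the triangle inequality, and it can only increase when $\Pp$ is
refined. For an edge $e=xy$ we also write $d_\Pp(e)$.

\begin{definition}\label{def:atlas}
A \emph{bound} is a tuple $\tau=(\Dd,N,r,h)$, where $\Dd$ is a class of graphs,
$N$ and $r$ are positive integers, and $h\colon\mathbb N\to\mathbb N$ is
computable. A \emph{$(p,\tau)$-atlas} of $G$ consists of charts
$(D_i,\iota_i)_{i\in\Lambda}$ and a family $\Ii$ of subsets of $\Lambda$ with
the following properties.
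\begin{enumerate}[(A1),nosep]
\item We have $|\Lambda|\le N$, each $D_i$ is in $\Dd$, and the fibers of each
$\iota_i$ have size at most $N$.
\item The family $\Ii$ contains $\Lambda$ and is closed under supersets. Any $p$
of its members, not necessarily distinct, have a common element.
\item For all $k$ and all partitions $\Pp_i$ of $V(D_i)$ with at most $k$ parts,
$i\in\Lambda$, there is an $h(k)$-flip $G'$ of $G$ such that
\[
\dist_{G'}(x,y)\le p\quad\Longrightarrow\quad
\{i\in\Lambda: d_{\Pp_i}(x,y)\le r\}\in\Ii .
\]
\end{enumerate}
A class $\Cc$ is \emph{controlled} by a family $\Bb$ if for every $p$ there is a
bound $\tau$, with $\Dd\in\Bb$, such that every graph in $\Cc$ has a
$(p,\tau)$-atlas.
\end{definition}

We ask $h$ to be computable only to ensure that a countable family $\Bb$ gives
countably many bounds.

\begin{proposition}\label{prop:closed}
Every class generated by $\Bb$ is controlled by $\Bb$.
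\end{proposition}
\begin{proof}
A graph from a class $\Dd\in\Bb$ has an atlas whose only chart is the identity.
By Lemma~\ref{lem:convert} we can take $r=6p$ and $h(k)=k3^k$. It remains to
show that the controlled classes are closed under the two operations of
Definition~\ref{def:gen}.

\emph{Transductions.} Let $H\in\mathsf T(G)$, and take $c,\rho,g,\eta$ from
Lemma~\ref{lem:transfer}. Start with a $(p\rho,\tau)$-atlas of $G$. Keep $\Ii$,
and replace each $\iota_i$ by $\iota_i\circ\eta$. Given partitions $\Pp_i$, let
$G'$ be the flip from (A3) and let $H'$ be the flip from
Lemma~\ref{lem:transfer}. If $\dist_{H'}(x,y)\le p$, then
$\dist_{G'}(\eta(x),\eta(y))\le p\rho$. So we have an atlas of $H$ for $p$, with
bound $(\Dd,cN,r,g\circ h)$.

\emph{Covers.} Let $U_1,\dots,U_M$ be a cover of $G$ of depth $p(p+1)$. Suppose
that each $G[U_t]$ has a $(6p,\tau)$-atlas, with index set $\Lambda_t$ and
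family $\Ii_t$. All their charts are charts of $G$. Let $\Lambda$ be the
disjoint union of the sets $\Lambda_t$. Put $I\subseteq\Lambda$ into $\Ii$ if
there is a set $Z$ of at most $p+1$ vertices such that
\[
I\cap\Lambda_t\in\Ii_t\quad\text{for all $t$ with }Z\subseteq U_t .
\]
For any $p$ members of $\Ii$, the union of the corresponding sets $Z$ lies in
one $U_t$. So these members have a common element in $\Lambda_t$, and (A2)
follows.

Given partitions $\Pp_i$ with at most $k$ parts, the atlas of $G[U_t]$ provides
an $h(k)$-flip $G_t'$ of $G[U_t]$. Extend the partition of this flip by the part
$V(G)\setminus U_t$, and let $\Qq$ be the common refinement of the $M$
partitions so obtained. Then $|\Qq|\le(h(k)+1)^M$. Each $U_t$ is a union of
parts of $\Qq$, and $G_t'$ is an induced subgraph of a $\Qq$-flip of $G$. Apply
Lemma~\ref{lem:convert} to $\Qq$ to get a flip $G^*$.

Suppose that $x$ and $y$ are joined in $G^*$ by a path of length at most $p$,
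with vertex set $Z$. If $Z\subseteq U_t$, then $U_t$ includes all parts of $\Qq$
that meet $Z$. Hence $\dist_{G_t'}(x,y)\le6p$, and therefore
$\{i\in\Lambda_t:d_{\Pp_i}(x,y)\le r\}\in\Ii_t$. This proves (A3), with a bound
that depends only on $\tau$ and $M$.
\end{proof}

\subsection{Labeling edges by charts.}

A flip can separate the ends of any single edge. It cannot do so for most edges
of a large induced matching. The next definition isolates what we need from this
observation.

An \emph{$\varepsilon$-bundle} in $G$ is a probability distribution $\mu$ on
oriented edges of $G$ whose support is divided into \emph{groups} of measure at
most $\varepsilon$, such that $x$ and $y'$ are distinct and non-adjacent
whenever $(x,y)$ and $(x',y')$ lie in different groups.

\begin{lemma}\label{lem:label}
Let $G$ have a $(p,\tau)$-atlas with $p\ge3$, let $\mu$ be an
$\varepsilon$-bundle in $G$, and let $k,q\ge1$ be integers. Each edge $e$ in the
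support of $\mu$ can be given a label $I(e)\subseteq\Lambda$ such that
\begin{enumerate}[(a),nosep]
\item $\mu\{e:I(e)\notin\Ii\}\le2\varepsilon\,h(k^q)^2$, and
\item $\mu\{e: i\in I(e)\text{ and }d_\Pp(e)>r\}\le1/q$ for each $i\in\Lambda$
and each partition $\Pp$ of $V(D_i)$ with at most $k$ parts.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, start with the partition $\Qq_i$ of $V(D_i)$ that has one part.
While some $\Pp$ with at most $k$ parts satisfies
$\mu\{e:d_{\Qq_i}(e)\le r<d_\Pp(e)\}>1/q$, replace $\Qq_i$ by its common
refinement with $\Pp$. Each step lowers $\mu\{e:d_{\Qq_i}(e)\le r\}$ by more
than $1/q$. So the process stops with $|\Qq_i|\le k^q$. The labels
$I(e)=\{i:d_{\Qq_i}(e)\le r\}$ satisfy~(b).

Let $G'$ be the $h(k^q)$-flip that (A3) provides for the partitions $\Qq_i$. If
$I(e)\notin\Ii$, then the ends of $e$ are at distance more than $3$ in $G'$.
Suppose that such edges occur in more than $2h(k^q)^2$ groups. Then there are
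three of them, $(x_1,y_1)$, $(x_2,y_2)$ and $(x_3,y_3)$, from different groups,
with all $x_j$ in one part of the flip and all $y_j$ in one part. This pair of
parts is flipped, because $x_1y_1$ is an edge of $G$ but not of $G'$. Hence
$x_1,y_2,x_3,y_1$ is a walk in $G'$, a contradiction. This proves~(a).
\end{proof}

\subsection{Towers without an atlas.}

\begin{proposition}\label{prop:main}
Let $\tau=(\Dd,N,r,h)$ be a bound in which $\Dd$ is monadically dependent, and
let $J\ge1$. There is $m_0$ such that every $(J,m)$-system with $m\ge m_0$ has a
finite tower with no $(16,\tau)$-atlas. If $\Dd$ has bounded rankwidth, then
$m_0$ does not depend on $J$.
\end{proposition}
\begin{proof}
Let $\delta=1/(10N)$ and $R=r(\ell(J)+2)$, and take $k$ from
Lemma~\ref{lem:sep}. Put
\[
q_0=10N,\qquad m_0=\max\{N/\delta^2,\ 20\,h(k^{q_0})^2\}.
\]
If $\Dd$ has bounded rankwidth, then $k$ does not depend on $R$, and so $m_0$
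does not depend on $J$.

Fix a $(J,m)$-system with $m\ge m_0$. Take $n$ from Theorem~\ref{thm:ramsey} for
$K=2^N$ colors. Let $M$ be the number of edges of $\Gamma(T_n)$, and put
\[
\zeta=2^{-NM-1},\qquad q_1=10NM/\zeta,\qquad S=4M\,h(k^{q_1})^2 .
\]
Let $T$ be the tree obtained from $T_n$ by repeating every child $S$ times.
Formally, its nodes are the sequences $(\nu_1,s_1)\cdots(\nu_l,s_l)$ with
$\nu_1\cdots\nu_l\in T_n$ and $s_1,\dots,s_l\in[S]$. Suppose for a contradiction
that $G=\Gamma(T)$ has a $(16,\tau)$-atlas.

\smallskip\noindent\emph{A random copy of $\Gamma(T_n)$.}
Choose $s_t\in[S]$ independently and uniformly for each node $t$ of $T_n$ other
than the root. These choices define an embedding $\varphi$ of $T_n$ into $T$,
and hence of $\Gamma(T_n)$ into $G$.

Let $e$ be an edge of $\Gamma(T_n)$, with a fixed orientation, whose top $t$ is
not the root. Condition on the image of the parent of $t$. Then the distribution
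of $\varphi(e)$ is a $(1/S)$-bundle, grouped by the value of $s_t$, since
different groups lie in the subtrees of different siblings. Each edge of $G$
whose top is not the root is in the support of exactly one of these bundles.
Label all of them by Lemma~\ref{lem:label}, with parameters $k$ and $q_1$. Give
the remaining edges of $G$ the label $\Lambda$.

By (a) and the choice of $S$, with probability at least $1/2$ all edges
$\varphi(e)$ have labels in $\Ii$. So there is a map
$\lambda\colon E(\Gamma(T_n))\to\Ii$ such that the event
\[
\Ee=\{I(\varphi(e))=\lambda(e)\text{ for all }e\}
\]
has probability at least $\zeta$. Apply Theorem~\ref{thm:ramsey} to $\lambda$.
We obtain a node $t$, walks $W_{\alpha\beta}$, and a set $C\subseteq\Ii$ of at
most $14$ labels. Fix a node $t^*$ of $T$ with
$\Pr[\Ee\mid\varphi(t)=t^*]\ge\zeta$. Write $a_\alpha^*=(t^*,a_\alpha)$ and
$b_\beta^*=(t^*,b_\beta)$.

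\smallskip\noindent\emph{A random walk between terminals.}
From now on, condition $\varphi$ on $\Ee$ and on $\varphi(t)=t^*$, and choose
$(\alpha,\beta)\in[m]^2$ uniformly and independently of $\varphi$. Let $W$ be
the walk in $G$ that starts at $a_\alpha^*$, follows
$\varphi(W_{\alpha\beta})$, and ends at $b_\beta^*$. It has at most $\ell(J)+2$
edges. We call its first and last edges \emph{outer}, and the others
\emph{inner}. All inner edges have labels in $C$.

The distribution of the first edge of $W$ is a $(1/m)$-bundle, grouped by
$\alpha$, because a vertex at a strict descendant of $t^*$ has only one neighbor
at $t^*$. The same holds for the last edge, grouped by $\beta$. Give the outer
edges new labels by applying Lemma~\ref{lem:label} to these two bundles, with
parameters $k$ and $q_0$. The event $\Ee$ still refers to the old labels.

\smallskip\noindent\emph{Separating the terminals.}
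For $i\in\Lambda$, give each vertex $x$ of $D_i$ the weight
$|\{\beta:\iota_i(b_\beta^*)=x\}|/m$. This is at most $N/m\le\delta^2$. By
Lemma~\ref{lem:sep} there is a partition $\Pp_i$ of $V(D_i)$, with at most $k$
parts, such that for each $\alpha$ at most $\delta m$ indices $\beta$ satisfy
$d_{\Pp_i}(a_\alpha^*,b_\beta^*)\le R$. These partitions depend only on $t^*$.
Call a labeled edge $e$ \emph{broken} if $d_{\Pp_i}(e)>r$ for some $i\in I(e)$.
We bound the probabilities of four events.
\begin{enumerate}
\item \emph{An outer edge of $W$ has its label outside $\Ii$.} By (a), this has
probability at most $4h(k^{q_0})^2/m\le1/5$.
\item \emph{An outer edge of $W$ is broken.} By (b), this has probability at
most $2N/q_0=1/5$.
\item \emph{An inner edge of $W$ is broken.} Let $e$ be an edge of
$\Gamma(T_n)$ whose top is a strict descendant of $t$. Conditioned only on
$\varphi(t)=t^*$, the distribution of $\varphi(e)$ is a mixture of the bundles
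that were labeled with $q_1$. So by (b), $\varphi(e)$ is broken with probability
at most $N/q_1$. Conditioning also on $\Ee$ multiplies this by at most
$1/\zeta$. Summing over $e$ gives at most $MN/(q_1\zeta)=1/10$.
\item \emph{We have $d_{\Pp_i}(a_\alpha^*,b_\beta^*)\le R$ for some $i$.} This
has probability at most $N\delta=1/10$.
\end{enumerate}
These bounds add up to less than $1$, so there is an outcome in which none of
the events occurs. In this outcome the edges of $W$ carry at most $14+2=16$
labels, all in $\Ii$. By (A2) the labels have a common element $i$. No edge of
$W$ is broken, so $d_{\Pp_i}(e)\le r$ for each of them. The triangle inequality
gives $d_{\Pp_i}(a_\alpha^*,b_\beta^*)\le R$. Thus the fourth event does occur,
a contradiction.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:tww}]
Suppose that the graphs of twin-width at most $11$ are generated by the classes
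with bounded rankwidth. By Proposition~\ref{prop:closed} they all have
$(16,\tau)$-atlases, for a single bound $\tau$ in which $\Dd$ has bounded
rankwidth. Take $m_0$ from Proposition~\ref{prop:main}, and choose $J\ge1$ with
$2^J\ge m_0$. Some finite tower over the thin $(J,2^J)$-system has no
$(16,\tau)$-atlas. By Lemma~\ref{lem:tww} it has twin-width at most $11$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
We may assume that $\Bb$ is nonempty. Enumerate the bounds whose first entry is
in $\Bb$ as $\tau_1,\tau_2,\dots$. Let $m(J)$ be the number $m_0$ that
Proposition~\ref{prop:main} gives for $\tau_J$ and $J$. Let $\Cc$ be the class
of all finite towers over the wide $(J,m(J))$-systems. It has bounded
merge-width by Lemma~\ref{lem:mw}. For each $J$ it contains a graph with no
$(16,\tau_J)$-atlas. So $\Cc$ is not controlled by $\Bb$, and by
Proposition~\ref{prop:closed} it is not generated by $\Bb$. For the last
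assertion, let $\Bb$ consist of the classes of graphs with twin-width at most
$d$, for $d\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nogo}]
Suppose that $\mathrm W$ is such a parameter. Each class
$\Dd_w=\{G:\mathrm W(G)\le w\}$ has low $\mathrm W$ covers, consisting of a
single set. So it has bounded merge-width and is monadically dependent. The
countable family of the classes $\Dd_w$ then generates every class with bounded
merge-width, which contradicts Theorem~\ref{thm:mw}.
\end{proof}

\section{Conclusion, Open Problems, and Future Work}

In a sparse graph, a coloring can force every long path to use many colors. This
is the principle behind low treedepth covers. Theorem~\ref{thm:ramsey} shows
that the principle cannot hold at all scales of a forest order at once, even
when each scale is a subcubic tree. Unlike the obstacle given by lexicographic
powers, this one survives every first-order change of encoding.

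Some questions remain. Example~\ref{ex:lex} shows that low rankwidth covers are
not preserved by transductions, but our results do not decide the corresponding
question of~\cite{NORS} for low \emph{linear} rankwidth covers. We have also not
tried to optimize the constant $11$.

\begin{problem}
What is the least $d$ such that the graphs of twin-width at most $d$ are not
generated by the classes with bounded rankwidth?
\end{problem}

Our invariant does not distinguish one round of covers and transductions from
many.

\begin{problem}
Is every class that is controlled by the classes with bounded rankwidth a
transduction of a class with low rankwidth covers?
\end{problem}

Finally, our theorems concern covers of bounded size, and the proof of
Theorem~\ref{thm:ramsey} gives no bound on the size of the towers. They leave
room for covers whose size grows slowly with the graph, such as those studied
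in~\cite{BNOS}.

\begin{problem}
How slowly can the size of rankwidth covers be allowed to grow, if every class
with bounded twin-width is to be a transduction of a class with such covers?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{BBH} V.~Bergelson, A.~Blass, and N.~Hindman. Partition theorems for
spaces of variable words. \emph{Proc. London Math. Soc.} 68, 1994.

\bibitem{BG} M.~Bonamy and C.~Geniet. $\chi$-boundedness and neighbourhood
complexity of bounded merge-width graphs. Preprint, 2025.

\bibitem{sep} \'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet,
N.~M\"ahlmann, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk. Separability
properties of monadically dependent graph classes. \emph{ICALP 2025}.
arXiv:2505.11144.

\bibitem{tww2} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and
R.~Watrigant. Twin-width II: small classes. \emph{SODA 2021}. arXiv:2006.09877.

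\bibitem{tww1} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking. \emph{J. ACM} 69, 2022.

\bibitem{BNOS} S.~Braunfeld, J.~Ne\v set\v ril, P.~Ossona de Mendez, and
S.~Siebertz. Decomposition horizons and a characterization of stable hereditary
classes of graphs. arXiv:2209.11229.

\bibitem{variants} K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk,
and S.~Toru\'nczyk. Variants of merge-width and applications. arXiv:2602.23867.

\bibitem{DGP} J.~Dreier, J.~Gajarsk\'y, and M.~Pilipczuk. Efficient reversal of
transductions of sparse graph classes. arXiv:2601.14906.

\bibitem{DMPT} J.~Dreier, N.~M\"ahlmann, M.~Pilipczuk, and S.~Toru\'nczyk.
Monadically dependent graph classes have almost bounded merge-width.
arXiv:2611.06804.

\bibitem{DMT} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. First-order model
checking on monadically dependent graph classes. arXiv:2611.08143.

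\bibitem{DT} J.~Dreier and S.~Toru\'nczyk. Merge-width and first-order model
checking. \emph{STOC 2025}. arXiv:2502.18065.

\bibitem{Gaifman} H.~Gaifman. On local and non-local properties.
\emph{Proceedings of the Herbrand Symposium}, North-Holland, 1982.

\bibitem{SBE} J.~Gajarsk\'y, S.~Kreutzer, J.~Ne\v set\v ril,
P.~Ossona de Mendez, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. First-order
interpretations of bounded expansion classes. \emph{ACM Trans. Comput. Log.} 21,
2020.

\bibitem{flipper} J.~Gajarsk\'y, N.~M\"ahlmann, R.~McCarty, P.~Ohlmann,
M.~Pilipczuk, W.~Przybyszewski, S.~Siebertz, M.~Soko\l owski, and
S.~Toru\'nczyk. Flipper games for monadically stable graph classes.
\emph{ICALP 2023}.

\bibitem{HS} N.~Hindman and D.~Strauss. \emph{Algebra in the Stone--\v Cech
Compactification}. Second edition, De Gruyter, 2012.

\bibitem{KPS} O.~Kwon, M.~Pilipczuk, and S.~Siebertz. On low rank-width
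colorings. \emph{European J. Combin.} 83, 2020.

\bibitem{NO} J.~Ne\v set\v ril and P.~Ossona de Mendez. Grad and classes with
bounded expansion I. Decompositions. \emph{European J. Combin.} 29, 2008.

\bibitem{RMS} J.~Ne\v set\v ril, P.~Ossona de Mendez, M.~Pilipczuk,
R.~Rabinovich, and S.~Siebertz. Rankwidth meets stability. \emph{SODA 2021}.
arXiv:2007.07857.

\bibitem{NORS} J.~Ne\v set\v ril, P.~Ossona de Mendez, R.~Rabinovich, and
S.~Siebertz. Linear rankwidth meets stability. \emph{SODA 2020}.
arXiv:1911.07748.

\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl. Simple proof of the existence of
restricted Ramsey graphs by means of a partite construction.
\emph{Combinatorica} 1, 1981.

\bibitem{flipwidth} S.~Toru\'nczyk. Flip-width: cops and robber on dense graphs.
\emph{FOCS 2023}.

\end{thebibliography}
\end{document}
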